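\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wf}{\operatorname{WF}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{On the Exact Strength of Artifacts in Limited Data Spherical Radon Transform: Arbitrary Cut-offs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
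\maketitle

\begin{abstract}
We determine the strength of the artifacts of filtered back projection for the limited data spherical Radon transform. We allow any dimension, any smooth convex or flat observation surface, and any data cut-off $\chi$. The artifacts at a given covector are always $\sigma$ Sobolev orders smoother than the singularity generating them if and only if $\chi$ belongs to the H\"older--Zygmund class $C^\sigma_*$ at one explicit covector. For nondegenerate conormal singularities, the gain equals the $L^2$ regularity of $\chi$ at that covector. These results answer two questions of L.~V.~Nguyen, on corner artifacts and on boundary singularities. On a flat surface we also measure the artifacts in $L^p$, $p\ne2$. A cut-off vanishing to order $k$ gains $k$ derivatives if and only if the aperture is polyhedral. For every other piecewise smooth aperture in the three dimensional problem, the critical gain is $k-\max\{0,|2/p-1|-1/2\}$.
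\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be an open convex set whose boundary $\mS$ is a smooth hypersurface. The half space $\{x_1>0\}$ is allowed. For $f$ with compact support in $\Omega$, the spherical Radon transform
$$\mathcal{R} f(z,r)=\int_{|y-z|=r}f(y)\,dS(y),\qquad z\in\mS,\ r>0,$$
models the measurements of photoacoustic tomography and sonar (see \cite{FQ}). If the detectors occupy only a compact set $\Gamma\subset\mS$, one chooses a cut-off $\chi$ with support $\Gamma$ and computes
$$\mT f(x)=\frac1{\pi^n}\int_{\mS}\ip{z-x,\nu_z}\,\chi(z)\,(\mathcal{P}\mathcal{R} f)(z,|x-z|)\,dz .$$
Here $\nu_z$ is the outer unit normal, and the filter acts in the radial variable:
$$\mathcal{P}h(r)=\int_\R\int_0^\infty e^{i\la(r^2-\tau^2)}|\la|^{n-1}h(\tau)\,d\tau\,d\la .$$
On the half space, $\chi\equiv1$ would give $\mT f=f$.

\medskip

For smooth $\chi$, the operator $\mT$ is pseudo-differential \cite{Ng14}. Otherwise it can add singularities, called artifacts, whose location was described by Frikel and Quinto \cite{FQ}. Nguyen \cite{Ng} measured their strength when $\mS$ is flat, $\Gamma$ is a segment or a rectangle, and $\chi$ vanishes to order $k$ on $\partial\Gamma$. He showed that the kernel of $\mT$ is a Fourier integral distribution away from the intersections of its Lagrangians. As a consequence, the artifacts gain $k$ Sobolev orders at an end point or an edge, and $2k$ orders at a vertex. He asked whether boundary singularities are reconstructed, and how strongly. He also asked how strong an artifact is when it belongs both to an edge and to a vertex.

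Barannyk, Frikel and Nguyen \cite{BFN} extended the gain $k$ to convex $\mS$ and smooth $\partial\Gamma$, for $n=2,3$. For $n=2$ they obtained the gain $k+\frac12$ for generic conormal singularities. These results are sufficient conditions, in the $L^2$ scale, for piecewise smooth cut-offs. Related work on the X-ray transform includes \cite{Kat,NgX,BFJQ}.

\medskip

We give necessary and sufficient conditions, for all $n$ and every compactly supported distribution $\chi$. Suppose that a singularity at $y$ is rotated to $x$ around a center $z\in\mS$. Everything about the resulting artifact is decided by the behavior of $\chi$ at $z$, in the direction of the tangential part of $x-y$. The kernel of $\mT$ is a Fourier integral distribution exactly when $\chi$ is one at that covector. The gain is $\sigma$ for all $f$ exactly when $\chi$ is in $C^\sigma_*$ there (Theorem~\ref{T:main}). In particular, an artifact shared by an edge and a vertex gains exactly $k$ orders (Discussion~2).

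For a nondegenerate conormal singularity, the gain equals the $L^2$ regularity of $\chi$. If such a singularity is a boundary singularity, it is reconstructed with its original order, however fast $\chi$ vanishes (Theorem~\ref{T:con}). Other boundary singularities can be erased completely (Discussion~3).

Finally, we return to the flat setting of \cite{Ng} and replace $L^2$ by $L^p$. Here the shape of $\Gamma$ matters: the gain $k$ survives for polyhedral apertures and for no others. For $n=3$ we find the critical gain for every $p$ and every piecewise smooth aperture (Theorem~\ref{T:Lp}).

\medskip

Several of our tools are borrowed. The product rule for wave front sets is applied to the data as in \cite{FQ}. The normal operator argument in Proposition~\ref{P:wf} follows Guillemin \cite{Gui}, and the sufficiency of $C_*^\sigma$ is a product estimate in the spirit of Bony \cite{Bony}. The reduction of the flat problem to the classical Radon transform goes back at least to Palamodov \cite{Pal}. The $L^p$ results use Fefferman's argument for the ball multiplier \cite{Fef} and the local smoothing theorem of Guth, Wang and Zhang \cite{GWZ}, in the form proved by Gao, Liu, Miao and Xi \cite{GLMX}.

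\medskip

Section~\ref{S:gen} treats arbitrary singularities, Section~\ref{S:con} conormal ones, and Section~\ref{S:Lp} the $L^p$ problem. Section~\ref{S:rem} lists what remains open. The Appendix contains the definition of microlocal Besov regularity, the calculus we use, and a multiplier estimate.

\section{Problem with an arbitrary cut-off}\label{S:gen}

Let $d=n-1$, $\chi\in\mathcal{E}'(\mS)$ and $\Gamma=\supp\chi$. We write $\ell(x,\xi)=x+\R\xi$, and $w^T$ for the orthogonal projection of $w\in\R^n$ on $T_z\mS\simeq T_z^*\mS$. Convexity gives
\begin{equation}\label{E:convex}
\ip{z-x,\nu_z}>0,\qquad x\in\Omega,\ z\in\mS .
\end{equation}
The Schwartz kernel of $\mT$ is
\begin{equation}\label{E:mu}
\mu(x,y)=\frac1{\pi^n}\int_\R\int_\mS e^{i\la(|x-z|^2-|y-z|^2)}|\la|^{n-1}\ip{z-x,\nu_z}\,\chi(z)\,dz\,d\la .
\end{equation}
Equivalently, $\mT=\mB\chi\mA$, where for $(z,t)\in\mS\times\R$
\begin{align*}
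\mA f(z,t)&=\frac1{2\pi}\iint e^{i\la(t-|y-z|^2)}f(y)\,dy\,d\la,\\
\mB g(x)&=\frac1{\pi^n}\iiint e^{i\la(|x-z|^2-t)}|\la|^{n-1}\ip{z-x,\nu_z}\,g(z,t)\,dz\,dt\,d\la .
\end{align*}
Bounded values of $\la$ contribute only smooth kernels. For $\la\neq0$ put
$$\gamma(y,z,\la)=\big(z,|y-z|^2;\ 2\la(y-z)^T,\la\big)\in T^*(\mS\times\R).$$
By \eqref{E:convex}, the length and the tangential part of $y-z$ determine its normal part smoothly. Hence $\gamma$ is a diffeomorphism onto an open cone $\mU$, and
$$\kappa:\mU\to T^*\Omega\setminus0,\qquad \kappa(\gamma(y,z,\la))=(y,2\la(y-z)),$$
is a local canonical transformation. The operators $\mA$ and $\mB$ are elliptic Fourier integral operators (FIOs) of orders $-d/2$ and $d/2$, associated with $\kappa^{-1}$ and $\kappa$. Since $\la\ne0$ on $\wf(\mA f)$, the product $\chi\mA f$ is defined for all $f\in\mathcal{E}'(\Omega)$, and so is $\mT f$.

\medskip

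The rotations around points of $\mS$ form the set
$$\mM=\big\{(x,2\la(x-z);\,y,2\la(y-z)):\ x\ne y\in\Omega,\ z\in\mS,\ |x-z|=|y-z|,\ \la\ne0\big\}.$$
A point $\bp=(x,\xi;y,\eta)\in\mM$ determines $\la$ and $z$ smoothly, because $\xi-\eta=2\la(x-y)$. We call $z$ the {\bf center} of $\bp$ and define
$$\Pi(\bp)=\big(z,\,2\la(x-y)^T\big)\in T^*\mS .$$
Write $\gamma(x,z,\la)=(z,t;\zeta_1,\la)$ and $\gamma(y,z,\la)=(z,t;\zeta_2,\la)$. Then $(z,t,\zeta_1,\zeta_2,\la)$ are coordinates on $\mM$, which is an embedded manifold of dimension $3n-1$. Moreover $\zeta_1\neq\zeta_2$, and $\Pi(\bp)=(z,\zeta_1-\zeta_2)$. Thus $\Pi$ is a submersion onto $T^*\mS\setminus0$, with fibers of dimension $n+1$.

\begin{prop}\label{P:wf}
Over $\{x\ne y\}$ we have $\wf(\mu)'=\Pi^{-1}(\wf(\chi))$.
\end{prop}

\begin{proof}[\bf Proof]
On $\{x\ne y\}$, read \eqref{E:mu} as $\mu=\mK\chi$. The phase $\phi$ in \eqref{E:mu} satisfies
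$$d_x\phi=2\la(x-z),\qquad -d_y\phi=2\la(y-z),\qquad -d_z\phi=2\la(x-y)^T .$$
Hence $\mK$ is an FIO whose canonical relation is, up to the usual twist, the graph $\mathcal{C}=\{(\bp,\Pi(\bp))\}$. It is elliptic by \eqref{E:convex}, and its order is $(n-1)+\frac12-\frac{3n-1}4=\frac d4$. This gives the inclusion $\subset$.

Let $\bp\in\mM$. Let $Q$ be a pseudo-differential operator of order $0$ on $\Omega\times\Omega$, elliptic at the twist of $\bp$, with small microsupport. The fiber product defining $\mathcal{C}^{-1}\circ \mathcal{C}$ is a copy of $\mM$, and that of the tangent relations is $T\mM$. The composition is therefore clean, with excess $n+1$, and it lies in the diagonal. By Appendix~\ref{A:cal},
\begin{equation}\label{E:N}
\mN=(Q\mK)^*Q\mK
\end{equation}
is a pseudo-differential operator on $\mS$ of order $\frac d2+\frac{n+1}2=n$. Its principal symbol is the integral, over the fibers of $\Pi$, of the squared modulus of the symbol of $Q$ against a nonvanishing density. So $\mN$ is elliptic at $\Pi(\bp)$. If $\bp\notin\wf(\mu)'$, we can choose $Q$ with $Q\mu$ smooth. Then $\mN\chi$ is smooth, and $\Pi(\bp)\notin\wf(\chi)$.
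\end{proof}

\noindent{\bf Discussion 1.} The inclusion $\subset$ is the kind of statement proved in \cite{FQ,Ng,BFN}. The equality says that every singularity of $\chi$ is present in the kernel. We now show that $\Pi$ also transports the strength of these singularities. The class $C^\sigma_*=B^\sigma_{\infty,\infty}$ below is the H\"older class $C^\sigma$ when $\sigma>0$ is not an integer; see Appendix~\ref{A:besov} for its microlocal version.

\begin{theorem}\label{T:main}
Let $\chi\in\mathcal{E}'(\mS)$ and $\bp=(x,\xi;y,\eta)\in\mM$.
\begin{itemize}
\item[a)] Let $L\subset T^*\mS\setminus0$ be a conic Lagrangian through $\Pi(\bp)$. Then $\Lambda=\Pi^{-1}(L)$ is a canonical relation, and $\mu\in I^m(\Lambda)$ microlocally near $\bp$ if and only if $\chi\in I^{m-d/4}(L)$ microlocally near $\Pi(\bp)$.
\item[b)] For any $s,\sigma\in\R$, the following are equivalent:
\begin{itemize}
\item[i)] $\chi\in C^\sigma_*$ at $\Pi(\bp)$.
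\item[ii)] There are conic neighborhoods $V_1$ of $(x,\xi)$ and $V_2$ of $(y,\eta)$ such that $\mT f\in H^{s+\sigma}$ on $V_1$ whenever $f\in H^s_{comp}(\Omega)$ and $\wf(f)\subset V_2$.
\item[iii)] $\mT f\in H^{s+\sigma}$ at $(x,\xi)$ whenever $f\in H^s_{comp}(\Omega)$ and $\wf(f)\subset\{y\}\times\R_+\eta$.
\end{itemize}
\end{itemize}
\end{theorem}

We first move the problem to the data side. The second case of the next lemma is used in Section~\ref{S:con}.

\begin{lemma}\label{L:transfer}
Let $\gamma_1=\gamma(x,z_0,\la_0)$ and $\gamma_2=\gamma(y,z_0,\la_0)$, with $|x-z_0|=|y-z_0|$. Put $(x,\xi)=\kappa(\gamma_1)$ and $(y,\eta)=\kappa(\gamma_2)$. Assume that $x\ne y$, or that $x=y$ and $\ell(y,\eta)\cap\Gamma=\{z_0\}$. Then there are conic neighborhoods $W_1$ of $\gamma_1$ and $V_2$ of $(y,\eta)$ such that, for $\wf(f)\subset V_2$ and $\gamma'\in W_1$,
$$\mT f\in B^s_{2,q}\text{ at }\kappa(\gamma')\iff \chi\mA f\in B^{s+d/2}_{2,q}\text{ at }\gamma' .$$
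\end{lemma}

\begin{proof}[\bf Proof]
If $x\neq y$, the lines $\ell(x,\xi)$ and $\ell(y,\eta)$ are distinct, since otherwise $z_0=(x+y)/2\in\Omega$. So in both cases
$$\ell(x,\xi)\cap\ell(y,\eta)\cap\Gamma\subset\{z_0\}.$$
Let $\gamma''\in\mU\cap\wf(\chi\mA f)$ satisfy $\kappa(\gamma'')=\kappa(\gamma')$. By the product rule, $\gamma''$ lies over a point $z\in\Gamma$ that belongs to $\ell(\kappa(\gamma'))$ and to the line of some element of $V_2$. If $W_1$ and $V_2$ are small, compactness of $\Gamma$ forces $z$ to be near $z_0$. Then $\gamma''$ is in a small conic neighborhood of $\gamma_1$, where $\kappa$ is injective. Hence $\gamma''=\gamma'$, and the claim follows from the ellipticity of $\mB$.
\end{proof}

When applying the lemma we use local coordinates on $\mS$ near $z_0$, and we replace $\chi$ by some $u\in\mathcal{E}'(\R^d)$ equal to $\chi$ near $z_0$. After scaling the covectors, and reversing $t$ if necessary, we have
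\begin{equation}\label{E:normal}
\gamma_i=(z_0,t_0;\omega_i,1),\qquad \theta_0:=\omega_1-\omega_2,\qquad s':=s+d/2 .
\end{equation}
If $x\neq y$, then $(z_0,\theta_0)$ is a positive multiple of $\Pi(\bp)$. Over points near $z_0$, the set $\wf(\mA f)$ lies in a conic neighborhood of $\gamma_2$ that shrinks with $V_2$.

\begin{proof}[\bf Proof of Theorem~\ref{T:main}]
{\bf Proof of a).} Since $\Pi$ is a submersion, the composition $\mathcal{C}\circ L=\Lambda$ is transversal. So $\chi\in I^{m-d/4}(L)$ near $\Pi(\bp)$ implies $\mK\chi\in I^m(\Lambda)$ near $\bp$.

Conversely, choose $Q$ in \eqref{E:N} so that $Q\mu\in I^m(\Lambda)$. Since $\Lambda$ is a submanifold of $\mM$, the composition $\mathcal{C}^{-1}\circ\Lambda=L$ is clean. Its fiber product is $\Lambda$ and its excess is $n+1$. Therefore
$$\mN\chi=(Q\mK)^*Q\mu\in I^{m+\frac d4+\frac{n+1}2}(L).$$
A parametrix of $\mN$ at $\Pi(\bp)$ lowers the order by $n$, which gives $m-d/4$.

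\medskip
\noindent{\bf Proof of b).} Clearly ii) implies iii).

\smallskip
\emph{i) implies ii).} Let $g\in H^{s'}_{comp}$ be $\mA f$ cut off near $z=z_0$. Write $u=u_1+u_2$, with $u_1\in C^\sigma_*$ compactly supported and $(z_0,\theta_0)\notin\wf(u_2)$. If $V_2$ is small, the product rule shows that $u_2g$ is microlocally smooth in a fixed neighborhood of $\gamma_1$.

Take $a\in C_0^\infty(\{|\theta|<|\theta_0|/4\})$ equal to $1$ near $0$. Take a smooth $\beta$ with $\beta=0$ for $\la\le1$ and $\beta=1$ for $\la\ge2$. The symbols
$$a_i(\zeta,\la)=a(\zeta/\la-\omega_i)\,\beta(\la)$$
have order $0$ and equal $1$ at high frequencies near $\gamma_i$. For small $V_2$, the function $g-a_2(D)g$ is smooth. Its product with $u_1$ therefore has wave front set in $\{\la=0\}$. It remains to estimate $a_1(D)u_1a_2(D)g$.

Take the Fourier transform in $t$. Let $b\in C_0^\infty(\R^d\setminus0)$ equal $1$ on $\{|\theta-\theta_0|\le|\theta_0|/2\}$. Comparing spectra, we get
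$$a_1(D_z,\la)\,u_1\,a_2(D_z,\la)=a_1(D_z,\la)\,\big[b(D_z/\la)u_1\big]\,a_2(D_z,\la).$$
The norm of this operator on $L^2(\R^d)$ is at most $C\|b(D_z/\la)u_1\|_\infty\le C'\la^{-\sigma}$. Since $|\zeta|\le C\la$ on $\supp a_i$, Plancherel's theorem gives $a_1(D)u_1a_2(D)g\in H^{s'+\sigma}$. Lemma~\ref{L:transfer} now yields ii).

\smallskip
\emph{iii) implies i).} Fix a real even $a\in C_0^\infty(\{|\theta|<1\})$ with $\|a\|_2=1$. Given $\ep,\la>0$ and $w\in\R^d$, define unit vectors $e_1,e_2\in L^2(\R^d)$ by
\begin{equation}\label{E:packet}
\hat e_i(\zeta)=\Big(\frac{2\pi}{\ep\la}\Big)^{d/2}a\Big(\frac{\zeta-\la\omega_i}{\ep\la}\Big)e^{-i\ip{w,\zeta}} .
\end{equation}
These packets read off a point value of a frequency piece of $u$. Indeed,
\begin{equation}\label{E:key}
(ue_2,e_1)_{L^2}=\frac1{(2\pi)^{2d}}\iint\hat u(\theta)\,\hat e_2(\zeta)\,\overline{\hat e_1(\zeta+\theta)}\,d\zeta\,d\theta=\big[c_\ep(D/\la)u\big](w),
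\end{equation}
where $c_\ep(\theta)=(a*a)((\theta-\theta_0)/\ep)$. Note that $c_\ep(\theta_0)=1$, and that $0\notin\supp c_\ep$ for $\ep\le|\theta_0|/4$.

Suppose that i) fails, and let $\ep_j=|\theta_0|/(4j)$. By Lemma~\ref{L:test}, the quantity $\la^\sigma|c_{\ep_j}(D/\la)u(w)|$ is unbounded on $|w-z_0|<1/j$ as $\la\to\infty$. So we can choose $w_j\to z_0$, $\la_1\ge4$ and $\la_{j+1}\ge4\la_j$ whose packets $e_{i,j}$ satisfy
$$|(ue_{2,j},e_{1,j})|\ge4^j\la_j^{-\sigma}.$$
Take $\psi$ with $\hat\psi\in C_0^\infty(-1,1)$ and $\|\psi\|_2=1$. The functions
$$\psi_j(t)=\la_j^{1/4}e^{i\la_jt}\,\psi\big(\la_j^{1/2}(t-t_0)\big)$$
have disjoint spectra, and they are orthonormal. Put
\begin{equation}\label{E:g}
E_{i,j}=e_{i,j}\otimes\psi_j,\qquad g=\sum_j2^{-j}\la_j^{-s'}E_{2,j}.
\end{equation}
The spectrum of $E_{i,j}$ lies within $o(\la_j)$ of $\la_j(\omega_i,1)$. Outside any neighborhood of $(z_0,t_0)$, all its Schwartz seminorms are $O(\la_j^{-\infty})$. Hence $g\in H^{s'}$, and $\wf(g)$ is contained in the ray through $\gamma_2$.

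Apply a microlocal parametrix of $\mA$ to $g$. This gives $f\in H^s_{comp}(\Omega)$ with $\wf(f)\subset\{y\}\times\R_+\eta$, such that $\mA f-g$ is smooth for $z$ near $z_0$. By iii) and Lemma~\ref{L:transfer}, $ug\in H^{s'+\sigma}$ at $\gamma_1$. The localization of $E_{1,j}$ then gives
$$|(ug,E_{1,j})|\le C\la_j^{-s'-\sigma}.$$
On the other hand, for every $N$ the series \eqref{E:g} converges in $H^N(\R^d_z;H^{-N'}(\R_t))$ for some $N'$. So it can be multiplied by $u$ term by term, and orthonormality gives
$$|(ug,E_{1,j})|=2^{-j}\la_j^{-s'}|(ue_{2,j},e_{1,j})|\ge2^j\la_j^{-s'-\sigma}.$$
This is a contradiction.
\end{proof}

\noindent{\bf Discussion 2.} We call $\chi$ a {\bf corner cut-off of order $k$}, where $k\ge0$ is real, if around each point of $\Gamma$ there are coordinates $v$, centered at that point, in which
\begin{equation}\label{E:corner}
\Gamma=\{v_1\ge0,\dots,v_l\ge0\},\qquad \chi=e(v)\,(v_1)_+^k\cdots(v_l)_+^k .
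\end{equation}
Here $0\le l\le d$, the function $e$ is smooth, $e(0)\ne0$ if $l\ge1$, and $t_+^0$ is the Heaviside function.
\begin{itemize}
\item[a)] Let $\Pi(\bp)=(0,\theta)$ in these coordinates. If $\theta_i\ne0$ for some $i>l$, there is no artifact. Otherwise, let $j$ be the number of nonzero components of $\theta$. By Theorem~\ref{T:main}~b) and Lemma~\ref{L:corner}, \emph{the best gain at $\bp$ is exactly $jk$}.
\item[b)] If $j=l$, then $\chi$ is conormal near $\Pi(\bp)$, with a symbol of order $-l(k+1)$ in $l$ variables. Theorem~\ref{T:main}~a) gives $\mu\in I^{-l(k+1/2)}(\Lambda)$. For $l=1,2$ these are the orders found in \cite{Ng}.
\item[c)] For a rectangle, a rotation around both a vertex and an edge is the case $l=2$, $j=1$. The best gain is exactly $k$. This answers the question in \cite[Discussion~4]{Ng}.
\item[d)] Since $\Pi$ is onto, all artifacts of a general $\chi$ gain $\sigma$ orders if and only if $\chi\in C^\sigma_*(\mS)$. In particular, no discontinuous cut-off has a positive gain everywhere, whatever the shape of $\Gamma$.
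\end{itemize}

\section{Problem with conormal singularities}\label{S:con}

The function \eqref{E:g} is focused on the worst points of $\chi$. Piecewise smooth objects generically behave better.

Let $\Sigma\subset\Omega$ be a smooth hypersurface, and let $(y,\eta)\in N^*\Sigma\setminus0$ with $\eta=2\la_0(y-z_0)$ and $z_0\in\mS$. We say that $z_0$ is {\bf not focal} if $y$ is a nondegenerate critical point of $|\cdot-z_0|^2$ on $\Sigma$. For $n=2$ this is the generic condition of \cite{BFN}. We consider compactly supported $f\in I^{-s-n/4}(N^*\Sigma)$ that are elliptic at $(y,\eta)$. Such an $f$ is in $B^s_{2,\infty}$ but not in $H^s$ at $(y,\eta)$. A jump across $\Sigma$ has $s=\frac12$.

\begin{theorem}\label{T:con}
Let $z_0$ be not focal. Let $f$ be as above, with $\wf(f)$ in a sufficiently small conic neighborhood of $(y,\eta)$.
\begin{itemize}
\item[a)] Let $\bp=(x,\xi;y,\eta)\in\mM$ have center $z_0$. For all $\sigma\in\R$ and $1\le q\le\infty$,
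$$\mT f\in B^{s+\sigma}_{2,q}\text{ at }(x,\xi)\iff\chi\in B^\sigma_{2,q}\text{ at }\Pi(\bp).$$
\item[b)] Let $\chi\in L^2$ and $\ell(y,\eta)\cap\Gamma=\{z_0\}$. Then $\mT f$ is in $B^s_{2,\infty}$ but not in $H^s$ at $(y,\eta)$.
\end{itemize}
\end{theorem}

\begin{proof}[\bf Proof]
We use Lemma~\ref{L:transfer} and \eqref{E:normal}, with $x=y$ and $\theta_0=0$ in case b). For $z$ near $z_0$, the function $|\cdot-z|^2$ has a unique critical point $y(z)$ on $\Sigma$ near $y$, and $y(z)$ is smooth. The critical value $\varphi(z)$ satisfies $d\varphi=-2(y(z)-z)^T$. Near $\gamma_2$, the Lagrangian $\kappa^{-1}(N^*\Sigma)$ is therefore the conormal bundle of $\{t=\varphi(z)\}$.

Replace $t$ by $t-\varphi(z)$. This does not affect multiplication by $\chi$. The normalized covectors become $\gamma_2=(z_0,0;0,1)$ and $\gamma_1=(z_0,0;\theta_0,1)$. Near $z_0$, and modulo a smooth function,
$$\mA f=\frac1{2\pi}\int e^{i\la t}a(z,\la)\,d\la,$$
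where $a$ has order $-s'-\frac12$ and is elliptic for $\la>0$. Hence $\chi\mA f=a(z,D_t)(u\otimes\delta)$ microlocally near $\gamma_1$.

In a cone $|\zeta|\le C\la$, the operator $a(z,D_t)$ acts as an elliptic pseudo-differential operator \cite[Theorem~18.1.35]{Ho}. Thus $\mT f\in B^{s+\sigma}_{2,q}$ at $(x,\xi)$ if and only if $u\otimes\delta\in B^{\sigma-1/2}_{2,q}$ at $\gamma_1$.

We apply Lemma~\ref{L:test} in $\R^{d+1}$, with a product neighborhood $U\times I$ and a product function $c\otimes c_0$, where $c(\theta_0)=c_0(1)=1$. Since $\|c_0(D_t/\la)\delta\|_{L^2(I)}\asymp\la^{1/2}$, the condition in that lemma reads
$$\la^\sigma\|c(D/\la)u\|_{L^2(U)}\in L^q\big([1,\infty),d\la/\la\big).$$
If $\theta_0\ne0$, Lemma~\ref{L:test} in $\R^d$ identifies this with $u\in B^\sigma_{2,q}$ at $(z_0,\theta_0)$. This proves a).

If $\theta_0=0$, then $\|c(D/\la)u\|_{L^2(U)}\to\|u\|_{L^2(U)}$, which is positive because $z_0\in\supp u$. For $\sigma=0$, the condition holds with $q=\infty$ and fails with $q=2$. This proves b).
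\end{proof}

\noindent{\bf Discussion 3.} In a) and b) below, the gain is measured in the scale $B^s_{2,\infty}$.
\begin{itemize}
\item[a)] For a corner cut-off, Lemma~\ref{L:corner} shows that the gain is exactly $j(k+\frac12)$, with $j$ as in Discussion~2. For a rectangle, it is $k+\frac12$ for rotations around an edge and $2k+1$ for the remaining rotations around a vertex.
\item[b)] Let $\chi=1_E$, with $E$ bounded and measurable. In local coordinates, $|\chi(\cdot+h)-\chi|^2=|\chi(\cdot+h)-\chi|$. Hence $\chi\in B^{1/2}_{2,\infty}$ if and only if $\chi\in BV$. So \emph{a sharp cut-off gains half an order for all the singularities above if and only if $E$ has finite perimeter}.
\item[c)] Let $\chi\in L^\infty$, and let $\ell(y,\eta)$ meet $\Gamma$ only at $z_0\in\partial\Gamma$. On a flat surface this describes all the boundary covectors of \cite{Ng}. By Theorem~\ref{T:con}~b), non-focal conormal singularities there are reconstructed with their full order, even if $\chi$ vanishes to infinite order at $z_0$.

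Some hypothesis on $f$ is necessary. In \eqref{E:packet} and \eqref{E:g}, take $\ep_j=1/j$, points $w_j\notin\Gamma$ tending to $z_0$, and in addition $\la_j\ge\dist(w_j,\Gamma)^{-2}$. Then $g\notin H^{s'+1}$, so the corresponding $f$ has $\wf(f)=\{y\}\times\R_+\eta$. However, $\|ue_{2,j}\|_2=O(\la_j^{-\infty})$. All $t$-derivatives of $ug$ are thus in $L^2$, and $\wf(\chi\mA f)\subset\{\la=0\}$. Hence $\mT f$ is smooth. These two facts answer the question in \cite[Discussion~2]{Ng}.
\end{itemize}

\section{Problem in $L^p$ for a flat observation surface}\label{S:Lp}

Let now $\Omega=\{x_1>0\}$, and identify $\mS$ with $\R^d$. Let $\chi\ne0$ be a corner cut-off of order $k$. The points with $l=1$ in \eqref{E:corner} form the smooth part of $\partial\Gamma$. We call $\Gamma$ {\bf polyhedral} if the second fundamental form of this part vanishes identically, which is automatic for $n=2$.

For $1<p<\infty$, let $G_p$ be the set of all $\sigma$ such that $\phi\mT\psi:L^p\to W^{\sigma,p}$ is bounded whenever $\phi,\psi\in C_0^\infty(\Omega)$ have disjoint supports. Here $W^{\sigma,p}=\ip{D}^{-\sigma}L^p$, with $\ip\zeta=(1+|\zeta|^2)^{1/2}$. We write $M_p$ for the algebra of $L^p$ Fourier multipliers, and we put
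$$m(\zeta)=\chi(\zeta'/\zeta_1),\qquad\zeta=(\zeta_1,\zeta')\in\R\times\R^d .$$

\begin{prop}\label{P:mult}
We have $\sigma\in G_p$ if and only if $\ip\zeta^\sigma\,\widehat{\rho\check m}\in M_p$ for every $\rho\in C_0^\infty(\R^n\setminus0)$. In particular, $G_p=G_{p'}$.
\end{prop}

\begin{proof}[\bf Proof]
The map $\Phi(x)=(|x|^2,-2x')$ is a diffeomorphism of $\Omega$ onto $\{w_1>|w'|^2/4\}$, and $|\det D\Phi|=2^nx_1$. Substituting $\zeta=\la(1,z)$ in \eqref{E:mu}, we get $\mu(x,y)=2^nx_1\check m(\Phi(x)-\Phi(y))$. That is,
\begin{equation}\label{E:conj}
\mT f=x_1\,\big[m(D)\big((f/x_1)\circ\Phi^{-1}\big)\big]\circ\Phi .
\end{equation}
The set $\Phi(\Omega)$ contains a translate of every bounded set. So in the definition of $G_p$ we may replace $\mT$ by $m(D)$ and $\Omega$ by $\R^n$. Sufficiency follows by taking $\rho=1$ near $\supp\phi-\supp\psi$.

Conversely, let $\rho$ be given. Choose $\psi$ with small support whose lattice translates form a partition of unity. Choose $\phi=1$ near $\supp\psi+\supp\rho$, with support disjoint from that of $\psi$. Then
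$$(\rho\check m)*(\psi f)=\frac1{(2\pi)^{n}}\int\hat\rho(\zeta)\,e^{i\ip{\cdot,\zeta}}\,\phi\, m(D)\big(\psi e^{-i\ip{\cdot,\zeta}}f\big)\,d\zeta .$$
This is bounded from $L^p$ to $W^{\sigma,p}$, because the norms of the modulations grow polynomially. We sum over the translates of $\psi$, using the localization principle for $W^{\sigma,p}$ \cite[Section~2.4.7]{Tr}.
\end{proof}

\begin{theorem}\label{T:Lp}
Let $1<p<\infty$ and $p\ne2$.
\begin{itemize}
\item[a)] If $\Gamma$ is polyhedral, then $G_p=(-\infty,k]$.
\item[b)] If $\Gamma$ is not polyhedral, then $k\notin G_p$.
\item[c)] If $n=3$ and $\Gamma$ is not polyhedral, then
$$\sup G_p=k-\alpha(p),\qquad\alpha(p)=\max\Big\{0,\Big|\frac2p-1\Big|-\frac12\Big\}.$$
\end{itemize}
\end{theorem}

\begin{proof}[\bf Proof]
We begin with a limit used in all three parts. Let $F$ be a small compact neighborhood of a point $z_0$ in the smooth part of $\partial\Gamma$. Near $F$ we have $\chi=e\,v_+^k$, where $v$ is the signed distance to $\partial \Gamma$ and $e\ne0$. For $z\in F$ put
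$$\omega_z=(1,z),\qquad N_z=\big(-\ip{\nabla v(z),z},\,\nabla v(z)\big).$$
We have $m(\la\omega_z+\zeta)=\chi\big(z+\frac{\zeta'-\zeta_1z}{\la+\zeta_1}\big)$. Hence $\la^km(\la\omega_z+\zeta)$ is bounded by $C\ip\zeta^k$, and it tends to $e(z)\ip{N_z,\zeta}_+^k$ for almost every $\zeta$ as $\la\to\infty$.

Choose $\rho\ge0$ supported in $\{\ip{w',\nabla v(z_0)}>0\}$, with $\rho(tN_z)=1$ for $1\le t\le4$ and $z\in F$. Let $K=\rho\check m$. For $t>0$, the inverse Fourier transform of $\tau_+^k$ equals $c_kt^{-k-1}$, with $c_k\ne0$. Dominated convergence gives
\begin{equation}\label{E:limit}
\la^k\hat K(\la\omega_z+\zeta)\to c_k\,e(z)\,\hat\vartheta_z(\zeta),\qquad\text{where }\int h\,d\vartheta_z=\int_0^\infty h(tN_z)\,\rho(tN_z)\,\frac{dt}{t^{k+1}} .
\end{equation}
The convergence is uniform for $z\in F$ and bounded $\zeta$. Since $\hat\vartheta_z(0)>0$ and $M_p\subset L^\infty$, we always have $G_p\subset(-\infty,k]$.

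\medskip
\noindent{\bf Proof of a).} Each face $\{v_i=0\}\cap\Gamma$ in \eqref{E:corner} lies in a hyperplane. By Taylor's formula, $v_i$ agrees on $\Gamma$ with an affine function times a positive smooth function. So we may take the $v_i$ affine. By a partition of unity, $m$ is then, for $|\zeta|\ge1$, a finite sum of products of symbols of order $0$ and of functions
$$m_N(\zeta)=\ip{N,\zeta}_+^k\,\ip\zeta^{-k},\qquad N\in\R^n\setminus0 .$$
The low frequencies contribute a smooth kernel.

Let $\mathcal{X}$ be the set of $b\in M_p$ that can be written, for each $\ep>0$, as $b=b'+b''$, where $b'(D)$ has kernel supported in $\{|w|\le\ep\}$ and $\ip\zeta^kb''\in M_p$. It is an algebra, and it contains the symbols of order $0$. If $b\in\mathcal{X}$ and $\ep$ is small, then $\phi\, b(D)\psi=\phi\, b''(D)\psi$ maps $L^p$ to $W^{k,p}$. So it suffices to show that $m_N\in\mathcal{X}$.

The Marcinkiewicz theorem gives $m_N\in M_p$. Cutting the inverse Fourier transforms near the origin, write $\tau_+^k=h_0(\tau)+h_1(\tau)$ and $\ip\zeta^{-k}=r_0(\zeta)+r_1(\zeta)$, where $\check h_0$ and $\check r_0$ have small supports. Then $r_1$ is a Schwartz function. Also $h_1\in M_p(\R)$, since $\check h_1$ is integrable for $k>0$ and is a truncated Hilbert kernel for $k=0$. The required decomposition is
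$$m_N=h_0(\ip{N,\zeta})\,r_0+\big[h_1(\ip{N,\zeta})\,r_0+m_N\ip\zeta^kr_1\big].$$

\medskip
\noindent{\bf Proof of b).} We follow \cite{Fef}. Assume that $k\in G_p$, where we may take $p<2$. Choose $z_0$ where the second fundamental form is not zero. The multiplier $\ip\zeta^k\hat K$ is bounded on $L^p$, hence on $L^p(\ell^2)$. Apply it to $(e^{i\la\ip{\omega_{z_j},\cdot}}f_j)_j$, for finitely many $z_j\in F$ and Schwartz functions $f_j$, and let $\la\to\infty$. By \eqref{E:limit} and Fatou's lemma,
\begin{equation}\label{E:vector}
\Big\|\Big(\sum|\vartheta_{z_j}*f_j|^2\Big)^{1/2}\Big\|_p\le C\Big\|\Big(\sum|f_j|^2\Big)^{1/2}\Big\|_p .
\end{equation}
The constant does not depend on the $z_j$, and the inequality extends to $f_j\in L^p$.

The unit vector $\nabla v$ has a nonzero derivative at $z_0$ along some curve in $F$. Let $P$ be the orthogonal projection on the two dimensional plane in $\{0\}\times\R^d$ spanned by $\nabla v(z_0)$ and this derivative. For small $F$, the vectors $PN_z$ have lengths in $[\frac34,1]$, and their directions fill an arc.

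We use the Besicovitch construction \cite[Chapter~X, \S1]{St}. For every $\ep>0$ it gives finitely many plane rectangles $R_j$, with long sides given by unit vectors $\mathbf{e}_j$, such that $|\bigcup R_j|<\ep$, while the translates $R_j+2\mathbf{e}_j$ are disjoint and have total area $1$. Keep a fixed proportion of the total area and rotate, so that each $\mathbf{e}_j$ is the direction of some $PN_{z_j}$.

Let $f_j$ be the indicator function of $R_j\times B$, where $B$ is a fixed large ball in $\ker P$. Then $\vartheta_{z_j}*f_j\ge c>0$ on $(R_j+2\mathbf{e}_j)\times\frac12B$. So the left side of \eqref{E:vector} is bounded below independently of $\ep$. By H\"older's inequality, the right side is $O(\ep^{1/p-1/2})$. This is a contradiction.

\medskip
\noindent{\bf Proof of c).} \emph{Upper bound for $G_p$.} Let $\sigma\in G_p$ with $p<2$, and let the curvature be nonzero on $F$. Take $b\in C_0^\infty(\R^3)$ supported near $\omega_{z_0}$ and equal to $1$ in a smaller neighborhood. Put $K^\la=b(D/\la)K$. Proposition~\ref{P:mult} gives
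$$\|K^\la\|_p\lesssim\la^{3-3/p-\sigma}.$$
By \eqref{E:limit}, $|\widehat{K^\la}|\gtrsim\la^{-k}$ within a fixed distance of a piece of cone of area $\asymp\la^2$. So $\|K^\la\|_2^2\gtrsim\la^{2-2k}$.

Let $\chi_0$ be $\chi$ cut off near $z_0$, and let $b_0\in C_0^\infty(0,\infty)$ equal $1$ near $1$. If $\supp b$ is small, we may replace $m$ by $b_0(\zeta_1/\la)\chi_0(\zeta'/\zeta_1)$ in $K^\la$, with an error $O(\la^{-\infty})$. The inverse Fourier transform of this function is
$$\frac1{(2\pi)^{3}}\int e^{i\tau w_1}\,b_0(\tau/\la)\,\tau^2\,\hat\chi_0(-\tau w')\,d\tau .$$
Integration across $\partial\Gamma$, followed by stationary phase along it, gives $|\hat\chi_0(\theta)|\lesssim|\theta|^{-k-3/2}$. Since $w'\ne0$ on $\supp\rho$, we get $\|K^\la\|_\infty\lesssim\la^{3/2-k}$. The inequality $\|K^\la\|_2^2\le\|K^\la\|_p^p\|K^\la\|_\infty^{2-p}$ now yields $\sigma\le k+\frac32-\frac2p$. Together with $\sigma\le k$, this is $\sigma\le k-\alpha(p)$.

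\smallskip
\emph{Lower bound for $G_p$.} Let $\rho\in C_0^\infty(\R^3\setminus0)$ be arbitrary. By a partition of unity we may assume that $\chi=e\,(v_1)_+^k(v_2)_+^k$, where $e$ has small support. A piece with a single factor is treated in the same way, omitting the decomposition in $v_2$. A smooth piece gives a pseudo-local operator. By symmetry, we consider only $\zeta_1>0$.

Take $\beta\in C_0^\infty(\frac12,2)$ with $\sum_{j\in\mathbb{Z}}\beta(2^jt)=1$ for $t>0$, and let $H(t)=t^k\beta(t)$. For $j\ge0$,
$$K_j:=\rho\,\mathcal{F}^{-1}\big[\beta(2^{-j}\zeta_1)m\big]=\sum_{l_1,l_2\ge0}2^{-k(l_1+l_2)}K_{j,l_1,l_2},$$
where $K_{j,l_1,l_2}$ is defined like $K_j$, with $eH(2^{l_1}v_1)H(2^{l_2}v_2)$ in place of $\chi$. Put $l=\max\{l_1,l_2\}$. We claim that, for all $N$ and $\ep>0$,
\begin{equation}\label{E:three}
\|K_{j,l_1,l_2}\|_1\lesssim2^{3j+N(l-j)},\qquad\|K_{j,l_1,l_2}\|_1\lesssim2^{3j/2-l},\qquad\|\hat K_{j,l_1,l_2}\|_{M_4}\lesssim2^{\ep l}.
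\end{equation}
The first bound follows from $N$ integrations by parts in $\zeta$, since $0\notin\supp\rho$. The third follows from a dilation and two applications of Lemma~\ref{L:cone}.

For the second, let $\la=2^j$, and say $l=l_1$. Write $\zeta=\tau(1,z)$ and use the coordinates $v$ for $z$. The variable $v_1$ ranges over an interval of length $O(2^{-l})$. For fixed $v_1$, we integrate over a smooth curve $z(v_2)$. Split the amplitude into $O(\la^{1/2})$ bump functions adapted to intervals of length $h=\min\{\la^{-1/2},2^{-l_2}\}$. On the interval centered at $v^*$, substitute $\tau=\la\tau'$ and $v_2=v^*+hv'$. The phase becomes $\tau'(X+v'Y)$ plus a remainder, where
$$X=\la\big(w_1+\ip{z(v^*),w'}\big),\qquad Y=\la h\ip{\dot z(v^*),w'}.$$
Since $\la h^2\le1$, the remainder has bounded derivatives for $w\in\supp\rho$. The integral is therefore $O\big(\la^3h(1+|X|+|Y|)^{-3}\big)$, and its norm in $L^1(\supp\rho)$ is $O(\la)$. Summing over the intervals and integrating in $v_1$ proves the second bound.

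Now sum over $l_1,l_2$. By the first bound in \eqref{E:three}, the terms with $l<(1-\ep)j$ are negligible. For the $L^1$ norm we use the second bound on all other terms. For the $M_4$ norm we use the third bound when $l\le2j$ and the second when $l>2j$. This gives
$$\|K_j\|_1\lesssim2^{j(1/2-k+C\ep)},\qquad\|\hat K_j\|_{M_4}\lesssim2^{j(-k+C\ep)} .$$
By interpolation and duality, $\|\hat K_j\|_{M_p}\lesssim2^{j(\alpha(p)-k+C\ep)}$. Outside an annulus $|\zeta|\asymp2^j$, the Schwartz seminorms of $\hat K_j$ are $O(2^{-Nj})$ for every $N$. Hence $\sum_j\ip\zeta^\sigma\hat K_j$ converges in $M_p$ for $\sigma<k-\alpha(p)$. Proposition~\ref{P:mult} completes the proof.
\end{proof}

\noindent{\bf Discussion 4.} For the segment and the rectangle, the gain $k$ of \cite{Ng} holds in every $L^p$ with $1<p<\infty$. For a disc it holds only for $p=2$. More precisely, for any non-polygonal aperture in the three dimensional problem, $G_p=(-\infty,k)$ when $\frac43\le p\le4$ and $p\ne2$. Outside this range there is a positive loss, which tends to half a derivative as $p\to1$ or $p\to\infty$.

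\section{Concluding remarks}\label{S:rem}

The following questions are not settled here.
\begin{itemize}
\item[1)] In Theorem~\ref{T:Lp}~c), we do not decide whether the value $k-\alpha(p)$ is attained when $p>4$ or $p<\frac43$.
\item[2)] We do not compute $\sup G_p$ for non-polyhedral apertures when $n\ge4$. By \eqref{E:conj}, a ball leads to the cone multiplier in $\R^n$. We also do not treat $p\ne2$ on curved observation surfaces.
\item[3)] Theorem~\ref{T:con} excludes focal points. There Theorem~\ref{T:main} still bounds the artifacts, but their exact order should depend on the type of the caustic.
\end{itemize}

\appendix
\section{Appendix}

\subsection{Microlocal Besov regularity}\label{A:besov}

We say that $u\in B^\sigma_{p,q}$ at $(z_0,\theta_0)$ if $u=u_1+u_2$, where $u_1\in B^\sigma_{p,q}$ has compact support and $(z_0,\theta_0)\notin\wf(u_2)$. This notion does not depend on the coordinates, and pseudo-differential operators of order $0$ preserve it. Recall that $H^\sigma=B^\sigma_{2,2}$.

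\begin{lemma}\label{L:test}
Let $u\in\mathcal{E}'(\R^d)$, $\theta_0\neq0$ and $1\le p,q\le\infty$. For a neighborhood $U$ of $z_0$ and $c\in C_0^\infty(\R^d\setminus0)$, consider the condition
\begin{equation}\label{E:test}
\la^\sigma\|c(D/\la)u\|_{L^p(U)}\in L^q\big([1,\infty),d\la/\la\big).
\end{equation}
If $u\in B^\sigma_{p,q}$ at $(z_0,\theta_0)$, then \eqref{E:test} holds for all small $U$ and all $c$ supported near $\theta_0$. Conversely, if \eqref{E:test} holds for one $U$ and one $c$ with $c(\theta_0)\ne0$, then $u\in B^\sigma_{p,q}$ at $(z_0,\theta_0)$.
\end{lemma}

\begin{proof}
For $u_1$, condition \eqref{E:test} follows from the Littlewood--Paley definition of the norm. For $u_2$, the norms in \eqref{E:test} decay rapidly.

Conversely, take $\phi\in C_0^\infty(U)$ equal to $1$ near $z_0$. The integral
$$\int_1^\infty\bar c(D/\la)\big[\phi\,c(D/\la)u\big]\frac{d\la}\la$$
belongs to $B^\sigma_{p,q}$, by \eqref{E:test} and because its integrand has spectrum in $|\theta|\asymp\la$. With $1-\phi$ in place of $\phi$, the integral is smooth near $z_0$. So $b(D)u\in B^\sigma_{p,q}$ near $z_0$, where $b(\theta)=\int_1^\infty|c(\theta/\la)|^2d\la/\la$. This symbol has order $0$ and is elliptic at $\theta_0$, and we apply a parametrix.
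\end{proof}

\begin{lemma}\label{L:corner}
Let $\chi$ be as in \eqref{E:corner}. Let $\theta$ have exactly $j\ge1$ nonzero components, all with index at most $l$. Then $\chi\in B^\sigma_{p,\infty}$ at $(0,\theta)$ if and only if $\sigma\le j(k+1/p)$.
\end{lemma}

\begin{proof}
Since $e(0)\ne0$, we may replace $\chi$ by $u=\prod u_i(v_i)$. Here $u_i(t)=\phi(t)t_+^k$ for $i\le l$ and $u_i=\phi$ for $i>l$, with $\phi\in C_0^\infty$ equal to $1$ near $0$. Take $c=\bigotimes c_i$, where $c_i$ is supported near $\theta_i$ and $c_i(\theta_i)=1$.

If $\theta_i\ne0$, then $\hat u_i(\tau)=C_k(i\tau)^{-k-1}+O(|\tau|^{-\infty})$ with $C_k\neq0$. So $c_i(D/\la)u_i(t)=\la^{-k}G_i(\la t)+O(\la^{-\infty})$, where $G_i$ is a nonzero Schwartz function. If $\theta_i=0$, then $c_i(D/\la)u_i$ is uniformly bounded and tends to $u_i$ almost everywhere. On any cube $U$ centered at $0$, we therefore have $\|c(D/\la)u\|_{L^p(U)}\asymp\la^{-j(k+1/p)}$ for large $\la$. Now apply Lemma~\ref{L:test}.
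\end{proof}

\subsection{Calculus of wave front sets and Fourier integral operators}\label{A:cal}

We use three standard facts from \cite{Ho}.
\begin{itemize}
\item[1)] {\bf Product rule} (Theorem~8.2.10). If $\la\ne0$ on $\wf(g)$, then $\chi(z)g(z,t)$ is defined. Every point of $\wf(\chi g)$ with $\la\ne0$ has the form $(z,t;\zeta+\theta,\la)$, where $z\in\Gamma$, $(z,t;\zeta,\la)\in\wf(g)$, and either $\theta=0$ or $(z,\theta)\in\wf(\chi)$.
\item[2)] {\bf Canonical graphs} (Section~25.3). An FIO of order $m$ associated with a local canonical graph maps $H^s_{comp}$ to $H^{s-m}_{loc}$. By real interpolation, the same holds in the scale $B^s_{2,q}$. Where the operator is elliptic, it has a microlocal parametrix of order $-m$.
\item[3)] {\bf Clean composition} (Theorem~25.2.3). Suppose that two canonical relations compose cleanly with excess $e$. After microlocalization, the product of associated FIOs of orders $m_1$ and $m_2$ is an FIO of order $m_1+m_2+e/2$. Its principal symbol is the fiber integral of the product of the two symbols. The second factor may be a Lagrangian distribution.
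\end{itemize}

\subsection{A cone multiplier estimate}

For curves with nonzero curvature, the following lemma is a standard consequence of local smoothing. We need it with no curvature assumption. Scaling arguments for degenerate cones appear in \cite{PS,Sch}; we include a full deduction from the curved case.

\begin{lemma}\label{L:cone}
Let $e\in C_0^\infty(\R^2)$, $H\in C_0^\infty(\R)$ and $\beta\in C_0^\infty(0,\infty)$. Let $v$ be real and smooth, with $\nabla v\ne0$ on $\supp e$. Then, for $\ep>0$ and $0<\delta\le1$,
$$\big\|\beta(\zeta_1)\,[eH(v/\delta)](\zeta'/\zeta_1)\big\|_{M_4(\R^3)}\le C_\ep\delta^{-\ep}.$$
\end{lemma}

\begin{proof}
For a compact interval $I$, let $P_I$ be the Fourier projection on $\{1\le\zeta_1\le2,\ \zeta_2/\zeta_1\in I\}$. These projections are uniformly bounded on $L^4(\R^2)$, being products of four half plane projections. For a real function $\psi$ on $I$, let $L(\psi,I)$ be the norm of
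$$e^{itD_1\psi(D_2/D_1)}P_I:\ L^4(\R^2)\to L^4(\R^2\times[-1,1]).$$
This quantity is subadditive in $I$, and monotone in $I$ up to a constant. It is unchanged by affine changes of the variable in $I$, and by adding an affine function to $\psi$. It changes by a bounded factor if we add a function that is $O(1)$ in $C^2$ after $I$ is rescaled to unit length, because $C^2_0(\R^2)\subset\mathcal{F}L^1$.

The local smoothing theorem \cite[Theorem~1.4]{GLMX}, for the phase $\ip{w,\zeta}+t\zeta_1\varphi(\zeta_2/\zeta_1)$, states after the usual localization and rescaling that
\begin{equation}\label{E:LS}
L(\la\varphi,I)\le C_\ep(1+|\la|)^\ep\qquad\text{for all }\ep>0,
\end{equation}
provided that $\varphi$ is smooth and $\varphi''\ne0$ on $I$.

\smallskip
\emph{Step 1: \eqref{E:LS} holds for every smooth $\varphi$.} Otherwise $L(\la\varphi,I)\ge\la^{5\ep}$ along a sequence $\la\to\infty$, where $1/\ep\ge3$ is an integer. Put $\eta=\la^{-\ep}$, and cut $I$ into $O(1/\eta)$ intervals of length at most $\eta$. On each of them we may replace $\la\varphi$ by its Taylor polynomial $T$ of degree less than $1/\ep$, and $|T''|\le C\la$ there. If $T''\equiv0$, the interval contributes $O(1)$.

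Otherwise, let $Z$ be the set of real parts of the roots of $T''$. The points within $\la^{-1/2}$ of $Z$ form $O(1)$ intervals, each contributing $O(1)$. The rest splits into $O(\eta^{-2}\log\la)$ intervals $J$ with $|J|\le\eta^2\min\{1,\dist(J,Z)\}$. So for large $\la$, some $J=[s_0,s_0+|J|]$ has $L(T,J)\ge\la^\ep$.

Substitute $s=s_0+|J|r/\eta$, and factor $T''(s)/T''(s_0)$ over the roots of $T''$. Modulo an affine function, $T$ becomes $A\,(r^2/2+R(r))$ on $[0,\eta]$. Here $|A|\le C\la$, and $R$ is a polynomial of bounded degree with coefficients $O(\eta)$.

Choose a subsequence $\la_i$ with $\eta_i\le2^{-i^2}$, and denote its data by $A_i$ and $R_i$. Take $\phi\in C_0^\infty(\frac34,\frac32)$ equal to $1$ on $[1,\frac54]$, and set
$$\varphi_*(r)=\frac{r^2}2+\sum_{i\ge i_0}\phi(2^ir)\,R_i(r-2^{-i}).$$
This function is smooth, and $\varphi_*''\ge\frac12$ if $i_0$ is large. On $[2^{-i},2^{-i}+\eta_i]$ it is a translate of $r^2/2+R_i$, modulo an affine function. By the curved case of \eqref{E:LS},
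$$\la_i^\ep\lesssim L(A_i\varphi_*,[0,1])\lesssim\la_i^{\ep/2},$$
which is a contradiction.

\smallskip
\emph{Step 2: the multiplier.} Write $z=(z_2,z_3)$. By partitions of unity, a dilation and a rotation, we may assume that $\supp\beta\subset[1,2]$, that $z_2\in I$ on $\supp e$, and that $v$ is a nonvanishing smooth multiple of $z_3-\varphi(z_2)$. Pieces on which $v\neq0$ vanish for small $\delta$. With $h=\zeta_1\varphi(\zeta_2/\zeta_1)$, the multiplier equals $G(\zeta,(\zeta_3-h)/\delta)$, where $G\in C_0^\infty(\R^4)$ does not depend on $\delta$.

Let $g$ be bounded and supported in $[-1,1]$. After a dilation in $\zeta_3$, the multiplier $\int g(t)e^{-it\la(\zeta_3-h)}dt$, composed with $P_I$, is the operator
$$f\mapsto\int g(w_3-t)\,e^{i(w_3-t)\la h(D)}P_If(\cdot,t)\,dt .$$
Apply Minkowski's and H\"older's inequalities on each unit interval in $w_3$, and sum. The norm of this operator on $L^4(\R^3)$ is at most $C\|g\|_\infty L(\la\varphi,I)$.

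For a Schwartz function $g$, we split into the ranges $|t|\asymp2^i$ and use Step~1 with $\la=2^i/\delta$. This bounds the multiplier $\hat g((\zeta_3-h)/\delta)$, composed with $P_I$, by $\delta^{-\ep}$ times a seminorm of $g$. Finally, Fourier inversion in $\zeta$ writes $G(\zeta,r)=\int e^{i\ip{w,\zeta}}\hat g_w(r)\,dw$, where the seminorms of $g_w$ decay rapidly in $w$. Integrating in $w$ proves the lemma.
\end{proof}

\end{document}
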